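\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\newcommand{\bra}{\left\langle}
\newcommand{\ket}{\right\rangle}
\newcommand{\e}{{\rm e}}
\newcommand{\hc}{h_{\rm c}}
\newcommand{\Hc}{H_{\rm c}}
\newcommand{\Ac}{A_{\rm c}}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\tc}{\vartheta_{\rm c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Exact finite-size scaling of interspike intervals\\
in globally coupled excitable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interspike intervals of $N$ globally coupled noisy rotators are analyzed
near the collective saddle-node bifurcation at fixed noise intensity.
For every coupling strength, and every noise intensity below a threshold
independent of $N$, we prove that their mean and variance follow explicit
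scaling functions through the oscillatory, critical and weakly activated
regimes. The limit laws are identified. The critical point and both
nonuniversal amplitudes are expressed exactly in terms of a single
rotator. The exponents predicted by Ohta and Sasa follow as a corollary.
\end{abstract}

\maketitle

A population of excitable elements can fire collectively, and near the
onset of firing its rhythm becomes slow and irregular. How this
irregularity depends on the size of the population is a basic question
about criticality far from equilibrium.

Ohta and Sasa \cite{OS} studied this question for the active rotator model
\cite{SK}. They found the exponents $\zeta=1/2$, $\gamma=5/2$ and $\nu=3/2$
from simulations and from a saddle-point argument, in which the population
is replaced by one noisy phase. That replacement drops the spread of the
phases, which does not vanish as $N\to\infty$ and which moves the critical
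point by much more than the width of the critical region. The one-variable
problem is now well understood \cite{SH,Reimann,LLB,IS,GM,AD}. For
populations, saddle-node scaling of escape times was recently obtained in a
related model from moment closures and simulations \cite{SJ}. Rigorous work
has treated critical fluctuations at pitchfork bifurcations
\cite{Dawson,CDP}, phase diffusion along a fixed stable circle or cycle
\cite{BGP,LP}, and the infinite rotator system when the individual dynamics
is weak compared with the coupling \cite{GPPP}. To our knowledge, no
scaling law for the interspike intervals has been proved for the $N$-body
system.

In this Letter we prove such a law, with no closure approximation and with
no restriction on the coupling strength. The scaling functions are the
known ones of the noisy normal form. The new results are that they are
exact for the population at fixed noise, uniformly across the crossover,
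and that the constants entering them can be determined exactly.

\paragraph{Model:}

For $K,\omega,T,h>0$ and independent Brownian motions $W_i$, the phases obey
\begin{align}
d\phi_i={}&\Big[\omega-h\sin\phi_i
-\frac KN\sum_{j=1}^N\sin(\phi_i-\phi_j)\Big]dt\nonumber\\
&+\sqrt{2T}\,dW_i .
\label{model}
\end{align}
Let $\mu_t=N^{-1}\sum_i\delta_{\phi_i(t)}$. We write $\mu(f)=\int f\,d\mu$
and $Z(\mu)=\mu(\e^{i\phi})$. Distances between probability measures are
taken in the Wasserstein norm
$\|\Delta\|=\sup\{\Delta(f):\Lip f\le1\}$.
Each rotator feels the complex field $H=h+KZ(\mu_t)$ through the generator
\begin{equation}
L_Hf=Tf''+[\omega+\Im(H\e^{-i\phi})]f' .
\end{equation}
The mean-field flow $S_t$ is defined by
$\partial_t\mu(f)=\mu(L_{h+KZ(\mu)}f)$.

The stationary states reduce to a one-rotator problem, as is well known
\cite{Risken,BGN}. Let $\pi_H$ be the invariant law of $L_H$ at frozen $H$,
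and let $A=|H|$. For $H=A$, its Fourier coefficients satisfy
$A(z_{n-1}-z_{n+1})=2(Tn-i\omega)z_n$ for $n\ge1$. The bounded solution is
a modified Bessel function. Hence $Z(\pi_H)=(H/A)z(A)$, where
\begin{equation}
z(A)=\frac{{\rm I}_{1-i\omega/T}(A/T)}{{\rm I}_{-i\omega/T}(A/T)} .
\label{z}
\end{equation}
Self-consistency means that $\Psi(H)\equiv H-KZ(\pi_H)$ equals $h$. Each
$A>0$ with $A\ne Kz(A)$ therefore gives exactly one stationary state
$\rho^A$, at
\begin{equation}
h=\hh(A)\equiv|A-Kz(A)| .
\label{branch}
\end{equation}

By a nondegenerate saddle-node on an invariant circle at $\hc>0$ we mean
the following condition, called (C).

(C1) For $h$ near $\hc$ there is a closed curve
$\Gamma_h=\{m_h(\vartheta)\}$ of probability measures, Lipschitz in
$(h,\vartheta)$, on which $Z\neq0$ and $\arg Z=\vartheta$. There are
$C,\lambda_0,\delta_0>0$ such that
\begin{equation}
\dist(S_t\mu,\Gamma_h)\le C\e^{-\lambda_0t}\dist(\mu,\Gamma_h)
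\label{attract}
\end{equation}
whenever $\dist(\mu,\Gamma_h)\le\delta_0$.

(C2) $\Gamma_{\hc}$ contains exactly one stationary state
$\rc=\rho^{\Ac}$, at an angle $\tc\ne-\pi/2$. On the rest of this curve the
angle increases with time.

(C3) $\hh'(\Ac)=0$ and $\hh''(\Ac)>0$.

\paragraph{Preliminary:}

We fix $B\ge1$ and start the system within $\delta_0/2$ of $\Gamma_h$. Let
$\theta(t)$ be the continuous argument of $Z(\mu_t)$. After a deterministic
transient $t_*\in[(\log N)^2,N^{2B}]$, let $t_0$ be the first time at which
$\theta=-\pi/2$ modulo $2\pi$. Let $t_j$ be the first time after $t_{j-1}$
at which $\theta$ has advanced by $2\pi$. The interspike intervals are
\begin{equation}
\hat I_j=\min(t_j-t_{j-1},N^{2B}).
\end{equation}
We assign the cutoff value if they are undefined. The cutoff will be
reached with probability smaller than any power of $N$; it only keeps such
rare excursions out of the moments. As in Ref.~\cite{OS}, we consider
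$I_*=\langle\hat I_j\rangle$ and $\chi=N\,{\rm Var}\,\hat I_j$, for any fixed
$j$.

Let ${\cal T}_y$ be the passage time from $-\infty$ to $+\infty$ of the
normal form
\begin{equation}
dX=(y+X^2)\,dt+\sqrt2\,dW .
\label{normal}
\end{equation}
We recall its properties \cite{SH,LLB,GM}. Put $U(x)=yx+x^3/3$ and
$n_y(x)=\int_{-\infty}^x\e^{U(x')-U(x)}dx'$. The mean time to cross an
interval from left to right is the integral of $n_y$ over it. The mean and
variance of ${\cal T}_y$ are
\begin{align}
F_I(y)&=\pi^2\big[{\rm Ai}(-y)^2+{\rm Bi}(-y)^2\big],\\
F_\chi(y)&=2\int_{-\infty}^\infty n_y(x)^2\,n_y(-x)\,dx .
\end{align}
As $y\to\infty$, $F_I\sim\pi y^{-1/2}$ and $F_\chi\sim(3\pi/4)y^{-5/2}$.
Also $F_\chi(0)=F_I(0)^2/3$. As $y\to-\infty$,
$F_I\sim\pi|y|^{-1/2}\exp(4|y|^{3/2}/3)$, and ${\cal T}_y/F_I(y)$ converges
in law to a unit exponential \cite{AD}. Since the mean remaining time never
exceeds $F_I(y)$, Kac's moment formula gives
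\begin{equation}
\bra{\cal T}_y^{\,n}\ket\le n!\,F_I(y)^n .
\label{kac}
\end{equation}

Next, put $\Hc=\hc+KZ(\rc)$ and let $\ell$ solve
\begin{equation}
L_{\Hc}\ell=K[\cos\phi-\rc(\cos\phi)] .
\label{ell}
\end{equation}
The two nonuniversal constants are
\begin{align}
b&=\frac{\hh''(\Ac)}{2[\partial_A\rho^A(\ell)]^2_{A=\Ac}},\label{b}\\
D&=T\rc(\ell'^2)
=K^2\!\int_0^\infty\!{\rm Cov}(\cos\phi_0,\cos\phi_t)\,dt .\label{D}
\end{align}
The covariance is that of one stationary rotator in the frozen field $\Hc$.
We show below that the denominator in (\ref{b}) is nonzero. Finally, set
\begin{equation}
\epsilon=\hc-h,\qquad \tau_N=\Big(\frac{N}{b^2D}\Big)^{1/3},\qquad
y=b\tau_N^2\epsilon .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Assume {\rm(C)}. Let $N\to\infty$ and
$\epsilon\to0$ in any manner such that $y\ge-(B\log N)^{2/3}$. Then
\begin{align}
I_*&=\tau_NF_I(y)\,[1+o(1)],\label{mainI}\\
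\chi&=N\tau_N^2F_\chi(y)\,[1+o(1)].\label{mainchi}
\end{align}
If $y$ has a limit $y_\infty\in[-\infty,\infty]$, any fixed number of
successive intervals, standardized to mean zero and variance one, converge
in law and with all moments to independent variables. These are Gaussian
for $y_\infty=\infty$, standardized copies of ${\cal T}_{y_\infty}$ for
finite $y_\infty$, and centered exponentials for $y_\infty=-\infty$.}

\medskip\noindent{\bf Theorem 2.} {\it For all $K,\omega>0$ there is $T_0>0$
such that {\rm(C)} holds for every $0<T<T_0$. Theorem 1 then also applies
when all phases are initially equal. As $T\to0$, $b\to\omega/2$, $D/T\to1$,
and}
\begin{equation}
\frac{\hc}{\omega}=1+\frac{T}{2K}+\frac{5K^2+\omega^2}{8K^4}\,T^2+O(T^3).
\label{hc}
\end{equation}

Equations (\ref{mainI}) and (\ref{mainchi}) are the scaling forms assumed in
Ref.~\cite{OS}, with $\nu=3/2$. When $\epsilon\gg N^{-2/3}$, and in
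particular when $N\to\infty$ is taken first, they give
\begin{equation}
I_*\sim\frac{\pi}{\sqrt b}\,\epsilon^{-1/2},\qquad
\chi\sim\frac{3\pi D}{4\sqrt b}\,\epsilon^{-5/2}.
\label{amplitudes}
\end{equation}
Thus $\zeta=1/2$ and $\gamma=5/2$ receive no correction from $T$. At $h=\hc$
the coefficient of variation tends to $1/\sqrt3$. For $K=\omega=1$ and
$T=0.05$, the terms displayed in (\ref{hc}) give $1.0269$. The value fitted
in Ref.~\cite{OS} is $1.0283$, and the single-phase approximation gives $1$.

\paragraph{Theory:}

Steps 1--4 prove Theorem 1, and Steps 5--7 prove Theorem 2. In Steps 1--4,
constants are independent of $N$ and $h$, and $\|\cdot\|_p$ is the $L^p$
norm of a random variable.

\medskip\noindent{\it 1. The critical mode.}
Slow modes are usually extracted by projection on an adjoint null vector
(see, e.g., Ref.~\cite{KNK}). Here that vector is $\ell$. Varying $H$ in
the identity $\pi_H(L_H\ell)=0$ at $\Hc$ gives
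\[
K\,\Re\delta Z+\Im[\delta H\,\rc(\ell'\e^{-i\phi})]=0,
\]
where $\delta Z$ is the variation of $Z(\pi_H)$. By (C3), $|\Psi|$ is
stationary at $\Hc$, and $\Psi(\Hc)$ is positive. Hence $\Re\delta\Psi=0$,
that is, $K\Re\delta Z=\Re\delta H$ for every $\delta H$. It follows that
$\rc(\ell'\e^{-i\phi})=-i$.

Put $\Delta=\mu-\rc$ and $x=\Delta(\ell)$. Since
$H-\Hc=KZ(\Delta)-\epsilon$, It\^o's formula gives the exact equations
\begin{align}
dx&=v_h(\mu_t)\,dt+dM,\qquad
d\langle M\rangle=\frac{2T}{N}\mu_t(\ell'^2)\,dt,\nonumber\\
v_h(\mu)&=\epsilon+
\Im\big\{[KZ(\Delta)-\epsilon]\,\Delta(\ell'\e^{-i\phi})\big\},
\label{exact}
\end{align}
where $M$ is a martingale. The terms linear in $\Delta$ have cancelled at
$\epsilon=0$. Along the mean-field flow, $\dot x=v_h$.

On $\Gamma_h$ we have $\dot\vartheta=g_h(\vartheta)$. The function $g$ is
Lipschitz in $(h,\vartheta)$, because $\dot Z$ depends smoothly on $h$ and
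on two Fourier modes of $\mu$. For $A$ near $\Ac$, (\ref{attract}) forces
$\rho^A\in\Gamma_{\hh(A)}$. The angle of $\rho^A$ has nonzero derivative at
$\Ac$. Otherwise $\rho^A$, and hence $H$, would be constant to first order,
which contradicts $|H|=A$.

We may thus parametrize the stationary branch by $s=\vartheta-\tc$. Along
it, $h=\hc+qs^2+O(s^3)$ with $q>0$, and $\Delta=s\dot\rho+O(s^2)$. Both $g$
and $v$ vanish on the branch. The Lipschitz dependence on $h$ and
(\ref{exact}) therefore give, on $\Gamma_h$,
\begin{align}
\Delta&=s\dot\rho+O(s^2+|\epsilon|),\qquad g_h=O(s^2+|\epsilon|),\nonumber\\
v_h&=\epsilon+qs^2+O\big((|s|+|\epsilon|)(s^2+|\epsilon|)\big).
\label{local}
\end{align}
For small $\epsilon>0$ we have $v_h>0$ near $\tc$, so $g_h$ has no zero
there. By (C2), $g_h>0$ everywhere, and $\Gamma_h$ is a periodic orbit.
Near $\tc$, (\ref{local}) gives $dx/d\vartheta=v_h/g_h\ge c>0$. Letting
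$\epsilon\downarrow0$ shows that $k\equiv\dot\rho(\ell)>0$. The constant
(\ref{b}) equals $q/k^2$.

As a reference curve we take the periodic orbit $\Gamma_{h'}$, where
\[
h'=\hc-r^2,\qquad r^2=\max(\epsilon,N^{-2/3}).
\]
Note that $|h-h'|\le N^{-1/2}$. For a small fixed $\delta$, the arc
$|x|\le3\delta$ of $\Gamma_{h'}$ around $\tc$ avoids the angle $-\pi/2$ and
is a Lipschitz graph over $x$. Let $\bar v(x)$ be the value of $v_{h'}$ on
this arc. By (\ref{exact}) and (\ref{local}),
\begin{align}
\bar v&=(r^2+bx^2)[1+O(|x|+r)],\nonumber\\
\bar v'&=O(|x|+r).
\label{vbar}
\end{align}
Put $w=\dist(\mu,\Gamma_h)+N^{-1/2}$. If $\mu$ is near the arc,
$|x|\le2\delta$ and $w\le r$, then $\mu$ is within $O(w)$ of the point of
the arc with the same $x$. Therefore
\begin{align}
v_h(\mu)&=\bar v(x)+\epsilon-r^2+O\big((|x|+r)w\big),\nonumber\\
T\mu(\ell'^2)&=D+O(|x|+r).
\label{coeff}
\end{align}

\medskip\noindent{\it 2. Staying near the circle.}
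For every initial configuration and all fixed $L,p$,
\begin{equation}
R\equiv\sup_{t\le L}\|\mu_t-S_t\mu_0\|
\quad\text{obeys}\quad\|R\|_p\le CN^{-1/2}.
\label{finite}
\end{equation}
To see this, we use the standard coupling \cite{Sznitman} with independent
rotators that have the same initial points and noises but feel the field
$h+KZ(S_t\mu_0)$. Their empirical measure has mean $S_t\mu_0$. The $H^{-1}$
norm dominates $\|\cdot\|$ up to a constant, and $\phi\mapsto\delta_\phi$ is
$1/2$-H\"older in $H^{-1}$. By the Marcinkiewicz--Zygmund inequality, time
increments of the centered empirical measure are
$O(N^{-1/2}|t-t'|^{1/4})$ in $L^p(H^{-1})$. Kolmogorov's criterion bounds
the supremum over time, and Gronwall's inequality transfers the bound to
(\ref{model}).

We iterate (\ref{finite}) over time blocks, as in Ref.~\cite{BGP}. Choose
$L$ so that $C\e^{-\lambda_0L}\le1/2$ in (\ref{attract}). Let $R_j$ be the
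variable (\ref{finite}) for the $j$th block, and let $d_j$ be the distance
to $\Gamma_h$ at its start. While $d_j\le\delta_0$, we have
$d_{j+1}\le d_j/2+R_j$.

Call an event negligible if its probability is $O(N^{-p})$ for every $p$.
Outside a negligible event, $R_j\le N^{-0.45}$ up to time $N^{2B+1}$. Then,
for $t\ge t_*$ in the $j$th block,
\begin{equation}
w_t\le w^{(j)}\equiv CN^{-1/2}+C\sum_{i\le j}2^{i-j}R_i\le N^{-2/5},
\label{w}
\end{equation}
and $\|w^{(j)}\|_p\le CN^{-1/2}$. By the exponential martingale inequality
and a union bound, we may also assume that
\begin{equation}
|M_t-M_{t'}|\le N^{-0.49}(1+|t-t'|)^{1/2}
\label{mart}
\end{equation}
up to time $N^{2B+1}$. From now on the process is stopped when
$w_t\le N^{-2/5}$ or (\ref{mart}) first fails. Because of the cutoff,
negligible events do not affect the moments in Theorem 1.

Each interval consists of three parts: from the spike to $x=-\delta$, an
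inner passage from $x=-\delta$ to $x=\delta$, and from $x=\delta$ to the
next spike. Along $\Gamma_{h'}$, the two outer parts take bounded times and
end by crossing their sections with speed at least $c$. We apply
(\ref{finite}) at their starting times. This shows that each has its
deterministic duration up to an error $O(w+R)$. It remains to study the
duration $J$ of the inner passage.

Let $\delta_N=N^{-1/10}$. On $\delta_N/2\le|x|\le2\delta$, the drift is at
least $c\delta_N^2$. By (\ref{mart}), $x$ cannot fall by $\delta_N/2$ within
this region, and it crosses $[-\delta,-\delta_N]$ and $[\delta_N,\delta]$ in
time $O(N^{1/5})$. In particular, (\ref{coeff}) holds throughout the inner
passage.

\medskip\noindent{\it 3. The critical and activated regimes.}
By passing to subsequences, we may assume that $y$ has a limit. Put
$X=b\tau_Nx$ and measure time in units of $\tau_N$. By (\ref{vbar}) and
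(\ref{coeff}), the quadratic variation of $X$ grows at the rate
$2[1+O(\eta')]$, and its drift is
\begin{align*}
&y+X^2+O\big(\eta'(1+|y|+X^2)\big),\\
&\eta'=\max|x|+r+N^{-1/15}.
\end{align*}
A time change by a factor $1+O(\eta')$ makes the noise exactly
$\sqrt2\,dW$. Pathwise comparison then places $X$ between two diffusions
with this noise and with drifts $y+X^2\pm C\eta'(1+|y|+X^2)$. After
rescaling space and time by factors $1+O(\eta')$, these are copies of
(\ref{normal}) with parameters
\begin{equation}
y_\pm=y+O\big(\eta'(1+|y|)\big).
\label{ypm}
\end{equation}
By the strong Markov property, different passages use independent Brownian
motions.

Suppose that $y$ is bounded above. We apply the comparison to the passage
from $-\delta_N$ to $\delta_N$, during which $|x|\le2\delta_N$. Then
$\eta'=O(N^{-1/15})$. Since $|y|$ grows at most logarithmically,
$F_I(y_\pm)/F_I(y)\to1$.

The end points of this passage are at $|X|\asymp N^{7/30}$. The definition
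of $n_y$ gives $n_y(X)\le C/X^2$ for $|X|\ge C(1+|y|^{1/2})$. Moving the end
points to $\pm\infty$ therefore changes the comparison times by $o(1)$ in
mean. All other parts of the interval take time $O(N^{1/5})=o(\tau_N)$.

Consequently the variables $\hat I_j/[\tau_NF_I(y)]$ converge jointly to
independent copies of the limit of ${\cal T}_y/F_I(y)$. Here we use that
${\cal T}_y$ is monotone in $y$ with continuous mean, and hence continuous
in law. The upper comparison time and (\ref{kac}) bound all moments, so the
moments converge as well. The same bound applies to the wait $t_0-t_*$.
Since $\tau_NF_I(y)\le CN^{5B/3}$, reaching the cutoff is negligible. This
proves Theorem 1 for $y_\infty<\infty$.

\medskip\noindent{\it 4. The oscillatory regime.}
Now let $y\to\infty$. Then $h'=h$, $r=\sqrt\epsilon$, and
$\varkappa\equiv1/(Nr^3)\to0$. The fluctuations are much smaller than the
mean, so we need errors that are small compared with
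\[
\sigma=N^{-1/2}r^{-5/2}=\sqrt\varkappa/r .
\]
We first apply the comparison to the whole inner passage. For small
$\delta$ it gives $y_-\ge cy$, and (\ref{kac}) yields $\|J\|_p\le C/r$. The
same bound holds for $t_n-t_*$, with $n$ fixed.

Let $w_*$ be the maximum of $w_t$ on $[t_*,t_n]$. Numbering the blocks from
$t_*$, we obtain from (\ref{w}) and the Cauchy--Schwarz inequality
\[
\bra w_*^p\ket\le CN^{-p/2}\sum_{j\ge0}P(t_n-t_*\ge jL)^{1/2}
\le CN^{-p/2}r^{-1}.
\]
Hence $\|w_*\|_p\le CN^{-1/2}r^{-1/4}$ for every $p$. The outer parts of an
interval thus fluctuate by $o(\sigma)$ in every $L^p$.

For $a=1,3$, we apply It\^o's formula to $\int^x\bar v^{-a}$, whose
derivative is Lipschitz. We have $(|x|+r)/\bar v\le C/r$ and
$|\bar v'|/\bar v^2\le C/r^3$. Therefore, over one inner passage,
\begin{align}
\int_{-\delta}^\delta\frac{dx}{\bar v^a}
=\int\bar v^{1-a}\Big[1+O\Big(\frac{w_*}r+\varkappa\Big)\Big]dt
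+\int\frac{dM}{\bar v^a}.
\label{ito}
\end{align}
For $a=1$ this reads
\begin{equation}
J=\int_{-\delta}^\delta\frac{dx}{\bar v}-\int\frac{dM}{\bar v}+{\cal E},
\label{J}
\end{equation}
with $\|{\cal E}\|_p\le C\sigma(r^{1/4}+\sqrt\varkappa)=o(\sigma)$. By
(\ref{vbar}), the first term is asymptotic to $\pi/(r\sqrt b)$.

For $a=3$, the left side of (\ref{ito}) is asymptotic to
$3\pi/(8\sqrt b\,r^5)$. The martingale on the right is
$O(\sqrt\varkappa\,r^{-5})$ in $L^2$. Hence
$r^5\int\bar v^{-2}dt\to3\pi/(8\sqrt b)$ in probability. Together with
(\ref{coeff}), this shows that the quadratic variation of the martingale in
(\ref{J}), divided by $\sigma^2$, tends to $3\pi D/(4\sqrt b)$.

This ratio is also at most $CrJ$. The martingale central limit theorem and
the Burkholder inequality now give a Gaussian limit with all moments.
Martingales belonging to different passages are orthogonal, so the limits
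are independent. We have obtained (\ref{amplitudes}), which is
(\ref{mainI}) and (\ref{mainchi}) for $y\to\infty$. Theorem 1 is proved.

\medskip\noindent{\it 5. One rotator in a moving frame.}
In the rest of the Letter $T$ is small, $\lambda=K/20$, and constants do not
depend on $T$. Consider
\begin{equation}
d\psi=[-\alpha_t\sin\psi+\beta_t(1-\cos\psi)]\,dt+\sqrt{2T}\,dW,
\label{psi}
\end{equation}
with measurable coefficients such that
\begin{equation}
|\alpha|,|\beta|\le C,\qquad\int_s^t\alpha\ge\frac K2(t-s)-C .
\label{class}
\end{equation}
Let $P_{s,t}f(\psi)$ be the expectation of $f(\psi_t)$ given
$\psi_s=\psi$. We claim that, for $\Lip f\le1$,
\begin{align}
|(P_{s,t}f)'(\psi)|&\le CT^{-2}\e^{-2\lambda(t-s)}
&&\text{for all }\psi,\label{Pa}\\
|(P_{s,t}f)'(\psi)|&\le C\e^{-\lambda(t-s)}
&&\text{for }|\psi|\le T^{1/4}.\label{Pb}
\end{align}

First let $t-s\le T^{-1/4}$. We apply variation of constants with the
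linear drift $-\alpha\psi$. The Gaussian term stays below $T^{1/4}/4$ except
with probability $\e^{-c/\sqrt T}$, and the remainder is quadratic in
$\psi$. Outside this exceptional event, a path starting in
$|\psi|\le T^{1/4}$ stays in $|\psi|\le CT^{1/4}$, and the path starting at
$0$ stays in $|\psi|\le T^{1/4}/2$. Along such paths the random flow $\Phi$
of (\ref{psi}) has $\Phi'\le C\e^{-K(t-s)/3}$. In all cases
$\Phi'\le\e^{C(t-s)}$. This proves (\ref{Pb}) for these times.

A sinusoidal drift with additive noise generates M\"obius maps of the
circle \cite{MMS}. Therefore
\[
|\e^{i\Phi(\psi)}-\e^{i\Phi(0)}|^2=\Phi'(\psi)\Phi'(0)\,|\e^{i\psi}-1|^2,
\]
as one also checks by differentiating in time. Since
$\int\Phi'\,d\psi=2\pi$, it follows that
\begin{align*}
\|P_{s,t}f-P_{s,t}f(0)\|_{L^1}&\le C\big\langle\min(1,\Phi'(0)^{1/2})\big\rangle\\
&\le C\e^{-K(t-s)/6}.
\end{align*}
Rescaling both $\psi$ and $t$ by $T$ turns (\ref{psi}) into a diffusion with
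unit diffusivity and bounded drift. The usual heat-kernel gradient bound
thus gives $\|(P_{s,s+T}f)'\|_\infty\le CT^{-2}\|f\|_{L^1}$.

Combining the last two estimates, we find
$\Lip P_{s,t}f\le CT^{-2}\e^{-K(t-s)/6}$; for $t-s<T$ this bound is
immediate. At $t-s=T^{-1/4}$ it is smaller than $\e^{-2\lambda(t-s)}$.
Iteration proves (\ref{Pa}), which implies (\ref{Pb}) for
$t-s\ge T^{-1/4}$.

By (\ref{Pa}), the law $p_t$ of the process started at time $-\infty$ is
well defined. Comparing it with the process started from $0$ at time
$t-T^{-1/4}$, we obtain
\begin{equation}
p_t(|\psi|>T^{1/4})=O(T^n)\quad\text{for every }n.
\label{tight}
\end{equation}
For two sets of coefficients, Duhamel's formula expresses
$p_t(f)-\tilde p_t(f)$ as the time integral of the $\tilde p_s$-average of
$(P_{s,t}f)'$ times the difference of the drifts. Both drifts vanish at
$\psi=0$. Hence (\ref{Pa})--(\ref{tight}) give
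\begin{align}
\|p_t-\tilde p_t\|\le CT^{1/4}\!\int_{-\infty}^t\!\e^{-\lambda(t-s)}
\big(&|\alpha_s-\tilde\alpha_s|\nonumber\\
&+|\beta_s-\tilde\beta_s|\big)\,ds .
\label{response}
\end{align}

\medskip\noindent{\it 6. The invariant circle.}
We follow the mean-field flow from a noiseless test rotator $\varphi_t$. In
terms of $u=\e^{-i\varphi}Z$, it obeys
\begin{equation}
\dot\varphi=\omega-h\sin\varphi+K\,\Im u .
\label{test}
\end{equation}
The relative phase $\psi=\phi-\varphi$ of a noisy rotator obeys (\ref{psi})
with
\[
\alpha=h\cos\varphi+K\Re u,\qquad\beta=h\sin\varphi-K\Im u .
\]

There is $\eta\in(0,1/4)$ such that, if $|h-\omega|\le\eta$ and
$|u_t-1|\le\eta$, every solution of (\ref{test}) satisfies
\begin{equation}
\Big|\int_s^th\cos\varphi\Big|\le C+\frac\lambda4(t-s).
\label{slow}
\end{equation}
Indeed, put $G=\omega(1-\sin\varphi)+c_0$ and take $(K+1)\eta\le c_0$. Then
$|\dot\varphi-G|\le2c_0$ and $|\partial_\varphi G|\le\sqrt{2\omega G}$. So
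the bounded function $\log G$ has time derivative
$-\omega\cos\varphi+O(\sqrt{c_0})$, and a small $c_0$ gives (\ref{slow}).
Condition (\ref{class}) follows.

We now use the Lyapunov--Perron method. Call a measurable path
$(u_t)_{t\le0}$ admissible if $|u_t-1|\le\eta$. These paths form a complete
space under $\|u\|_*=\sup_{t\le0}\e^{\lambda t/2}|u_t|$. Given
$(h,\varphi_0,u)$, solve (\ref{test}) backward in time and set
$({\cal F}u)_t=p_t(\e^{i\psi})$. By (\ref{tight}),
$|{\cal F}u-1|\le CT^{1/4}\le\eta/2$.

Consider two sets of data, and let
$d_*=|\delta h|+|\delta\varphi_0|+\|\delta u\|_*$ be their distance.
Interpolate linearly between them and differentiate (\ref{test}). By
(\ref{slow}), $|\delta\varphi_t|\le C\e^{\lambda|t|/2}d_*$. Then
(\ref{response}) gives
\begin{equation}
\sup_{t\le0}\e^{\lambda t/2}\|\delta p_t\|\le CT^{1/4}d_* .
\label{contract}
\end{equation}
Thus ${\cal F}$ is a contraction, and its fixed point depends on
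$(h,\varphi_0)$ with Lipschitz constant $O(T^{1/4})$. Let
$\tilde m_h(\varphi_0)$ be the corresponding law $p_0$, rotated by
$\varphi_0$. These measures form the curve $\Gamma_h$. On it,
$\arg Z=\varphi_0+\arg u_0$ is a bi-Lipschitz function of $\varphi_0$, so it
can serve as the parameter $\vartheta$.

To prove attraction, let $\|\mu-\tilde m_h(\varphi_0)\|=d$. Continue the
fixed path to $t>0$ by solving (\ref{test}) with
$u_t=\e^{-i\varphi_t}Z(S_t\mu)$. As long as the continued path is
admissible, (\ref{Pa}) shows that $S_t\mu$, rotated by $-\varphi_t$, differs
from $p_t$ by at most $CT^{-2}\e^{-2\lambda t}d$. If $d\le cT^2$, this keeps
$|u_t-1|<\eta$ for all $t$.

Now shift the time $t$ to the origin. The shifted path satisfies
$\|{\cal F}u-u\|_*\le CT^{-2}\e^{-\lambda t/2}d$, with end point
$\varphi_t$. It is therefore within twice this distance of the fixed point,
and (\ref{contract}) gives
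\[
\|S_t\mu-\tilde m_h(\varphi_t)\|\le CT^{-2}\e^{-\lambda t/2}d .
\]
This proves (C1), including invariance.

For a point mass $\mu=\delta_{\varphi_0}$, (\ref{Pa})--(\ref{tight}) bound
the difference from $p_t$ by $CT^{1/4}\e^{-\lambda t}$. The same argument
then shows that $S_t\mu$ approaches $\Gamma_h$ uniformly in $h$. By
(\ref{finite}), equal initial phases are allowed in Theorem 1.

\medskip\noindent{\it 7. The fold.}
Let $\kappa=\sqrt{A^2-\omega^2}$ be close to $K$. Seen from the stable zero
of its drift, a rotator in the frozen field obeys (\ref{psi}) with
$\alpha=\kappa$ and $\beta=\omega$. By (\ref{tight}),
$z(A)\to(\kappa+i\omega)/A$ uniformly as $T\to0$. The Bessel recurrences
give
\[
T(Az)'=A(1-z^2)+2i\omega z ,
\]
whose formal solution is
\begin{equation}
z=\frac{\kappa+i\omega}{A}-\frac{A}{2\kappa^2}T
-\frac{A(4\omega^2+A^2)}{8\kappa^5}T^2+\cdots .
\label{series}
\end{equation}
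The error $E$ of the truncation at order $T^n$ satisfies
$T(AE)'=-[2\kappa+o(1)]E+O(T^{n+1})$. Hence $E=O(T^{n+1})$ on any smaller
interval. Each derivative costs one power of $T$, and $n$ is arbitrary, so
(\ref{series}) is an asymptotic expansion in $C^2$. Substitution into
(\ref{branch}) yields
\begin{align*}
\hh^2={}&\omega^2+(\kappa-K)^2+\frac{K(A^2-K\kappa)}{\kappa^2}\,T\\
&+\frac{K(A^2-K\kappa)(4\omega^2+A^2)+K^2A^2\kappa}{4\kappa^5}\,T^2+O(T^3).
\end{align*}
Near $\kappa=K$, this function has a unique minimum $\hc^2$, and the minimum
is nondegenerate. This proves (C3). Evaluating the minimum gives
\[
\frac{\hc^2}{\omega^2}=1+\frac TK+\frac{6K^2+\omega^2}{4K^4}T^2+O(T^3),
\]
which is (\ref{hc}).

As $T\to0$, $\Hc\to\omega+iK$ and $Z(\rc)\to i$. If the test rotator is
placed at the stable zero of the drift, $\rc$ gives a constant admissible
fixed path. Thus $\rc\in\Gamma_{\hc}$ and $\tc\to\pi/2$. Conversely, a
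stationary state on $\Gamma_{\hc}$ has $\dot\varphi=0$ and
$u=1+O(T^{1/4})$. By (\ref{test}), its field is close to $\omega+iK$, where
$\hh(A)=\hc$ has only the root $\Ac$. Since $\dot\varphi>0$ at
$\varphi=-\pi/2$, (C2) follows.

Finally, let $P_t$ be the semigroup of $L_{\Hc}$. Then
\begin{align*}
\ell'&=-K\int_0^\infty(P_t\cos)'\,dt,\\
k&=\int_0^\infty\rc\big(\Im(\dot H\e^{-i\phi})\,(P_t\ell)'\big)\,dt,
\end{align*}
where $\dot H$ is the derivative of $H$ with respect to $\vartheta$ along
the stationary branch. At $T=0$ this branch is $Z=\e^{i\vartheta}$,
$h=\omega/\sin\vartheta$. Hence $\dot H\to-K$ and $q\to\omega/2$.

Within $T^{1/4}$ of the stable zero, $(P_t\cos)'\to-\e^{-Kt}$, and
(\ref{Pb}) provides domination. The rest of the circle contributes $o(1)$,
by (\ref{Pa}) and (\ref{tight}). Therefore $\rc(\ell'^2)\to1$ and $k\to1$,
so that $D/T\to1$ and $b\to\omega/2$. Theorem 2 is proved.

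\paragraph{Concluding remarks:}

We have shown that, near the collective saddle-node, the spike train of the
$N$-body system is asymptotically a renewal process with explicit
statistics. At leading order, the spread of the phases enters only through
$\hc$, $b$ and $D$. By (\ref{z})--(\ref{branch}) and
(\ref{ell})--(\ref{D}), all three are determined by one rotator in a static
field. In particular, the collective noise $D$ is the Green--Kubo integral
of the feedback $K\cos\phi$. For $\omega=1$ and $T\to0$, the amplitude of
$\chi$ in (\ref{amplitudes}) is asymptotic to $3\sqrt2\pi T/4$. This is
twice the value implied by the rate function printed in Ref.~\cite{OS}.

Theorem 1 does not require small $T$ or near synchrony, so it applies
wherever (C) holds. We have verified (C) only for $T<T_0$, and we have not
estimated $T_0$. The comparison with the fit at $T=0.05$ is therefore a
consistency check, not a consequence of Theorem 2. Our results also leave
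open the moments without a cutoff, the end point of the line on which (C)
holds, and the finite-dimensional problem raised in Ref.~\cite{OS}.

\end{document}
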